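\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rsc}{\mathrm{sc}}
\newcommand{\rss}{\mathrm{ss}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\oW}{\overline{W}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
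\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The Hui--Larsen maximality criterion]{A short proof of the Hui--Larsen criterion for maximality of Galois actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Galois action on the $\ell$-adic cohomology of a proper smooth variety over a number field, and assume that the algebraic monodromy groups are connected. Hui and Larsen proved that for large $\ell$ the image is maximal, in the sense of Larsen's conjecture, exactly when the semisimplified $\ell$-adic and mod $\ell$ representations have commutants of equal dimension. We give a short proof which needs neither algebraic envelopes, nor the structure theorems of Nori and Larsen--Pink, nor buildings. The main step is a trace computation showing that the logarithms of the residually unipotent elements of the image span a Chevalley lattice in the adjoint Lie algebra.
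\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Larsen's maximality conjecture}
Serre \cite{Se72} showed that the Galois group of a number field acts on the $\ell$-adic Tate module of an elliptic curve without complex multiplication through the whole of $\GL_2(\Z_\ell)$, apart from finitely many $\ell$. An analogue is expected for every cohomology group.

Fix a number field $K$, a proper smooth variety $X/K$ and a degree $i$. The action of $\Gal_K:=\Gal(\overline K/K)$ on $H^i(X_{\overline K},\Q_\ell)$ defines representations
$$\rho_\ell\colon\Gal_K\to\GL_n(\Q_\ell),$$
with $n$ independent of $\ell$. Write $\Gamma_\ell$ for the image of $\rho_\ell$ and $\bG_\ell$ for its Zariski closure. A finite extension of $K$ makes all the $\bG_\ell$ connected \cite{Se81}, and we assume that they are. Dividing $\bG_\ell$ by its unipotent radical and by its radical gives groups $\bG_\ell^{\red}$ and $\bG_\ell^{\rss}$, and $\bG_\ell^{\rsc}$ is the simply connected cover of the latter. Let $\Gamma_\ell^{\rss}$ be the image of $\Gamma_\ell$ in $\bG_\ell^{\rss}(\Q_\ell)$, and let $\Gamma_\ell^{\rsc}$ be the preimage of $\Gamma_\ell^{\rss}$ in $\bG_\ell^{\rsc}(\Q_\ell)$.

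\begin{conj}[Larsen \cite{La95}]\label{conj}
With finitely many exceptions $\ell$, the subgroup $\Gamma_\ell^{\rsc}\subset\bG_\ell^{\rsc}(\Q_\ell)$ is hyperspecial maximal compact.
\end{conj}

Larsen \cite{La95} proved hyperspeciality for a set of primes of density one. The conjecture was proved for Tate modules of abelian varieties by Wintenberger \cite{Wi02}, and for monodromy of type A by Hui and Larsen \cite{HL16}.

\subsection{Main result of the paper}
Let $\rho_\ell^{\rss}$ be the semisimplification of $\rho_\ell$, and $\bar\rho_\ell^{\rss}$ that of its reduction mod $\ell$. Our purpose is to give a short proof of the following criterion of Hui and Larsen \cite[Theorem 1.2]{HL20}, which we state one prime at a time.

\begin{thm}\label{main}
Let $X$ be a proper smooth variety over a number field $K$, and suppose that the groups $\bG_\ell$ attached to $H^i(X_{\overline K},\Q_\ell)$ are all connected. For every sufficiently large $\ell$, the following assertions are equivalent.
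\begin{enumerate}[(i)]
\item The subgroup $\Gamma_\ell^{\rsc}\subset\bG_\ell^{\rsc}(\Q_\ell)$ is hyperspecial maximal compact.
\item Assertion (i) holds and $\bG_\ell^{\red}$ is unramified.
\item The groups $\Gamma=\rho_\ell^{\rss}(\Gal_K)$ and $G=\bar\rho_\ell^{\rss}(\Gal_K)$ satisfy
\begin{equation*}\tag{$\ast$}
\dim_{\Q_\ell}\End_\Gamma(\Q_\ell^n)=\dim_{\F_\ell}\End_G(\F_\ell^n).
\end{equation*}
\end{enumerate}
\end{thm}

\begin{remark}
In \cite[\S\S4.3--4.4]{HL20}, Conjecture \ref{conj} is deduced from this theorem for abelian varieties and for $H^2$ of hyperk\"ahler varieties, over finitely generated fields of characteristic zero. Those deductions apply unchanged and are not repeated here. Nor do we treat the separate result \cite[Proposition 4.6(ii)]{HL20} on ramified extensions of degree $12$, which our proof does not need.
\end{remark}

\subsection{Ingredients and structure of the paper}
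For an invertible matrix $g$ over a field, let $e(g)$ be the number of distinct ratios $\lambda/\lambda'$ of eigenvalues of $g$. For a connected reductive group $\bG\subset\GL_n$, let $e(\bG)$ be the number of distinct weights of a maximal torus of $\bG$ acting on $M_n$ by conjugation. Thus $e(g)\le e(\bG)$ for all $g\in\bG$, with equality for general $g$. We deduce Theorem \ref{main} from a statement about compact groups.

\begin{thm}\label{group}
For each $n\in\N$ there is $m\in\N$ such that the following holds when $\ell$ is large in terms of $n$. Let $\Gamma\subset\GL_n(\Z_\ell)$ be a closed subgroup whose Zariski closure $\bG\subset\GL_{n,\Q_\ell}$ is connected reductive. Let $\bar\Gamma\subset\GL_n(\F_\ell)$ be its reduction, and $G$ the image of $\bar\Gamma$ under semisimplification. Assume that
\begin{enumerate}[(a)]
\item some $\gamma\in\Gamma$ satisfies $e(\bar\gamma)=e(\bG)$;
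\item every subgroup of $\bar\Gamma$ of index at most $m$ has the same linear span in $M_n(\F_\ell)$ as $\bar\Gamma$.
\end{enumerate}
Then $\Gamma^{\rsc}$ is hyperspecial in $\bG^{\rsc}(\Q_\ell)$ if and only if $(\ast)$ holds, and in that case $\bG$ is unramified.
\end{thm}

The idea is visible for $\bG=\GL_2$. Let $\fs$ be the span of the logarithms of those elements of $\Gamma$ which are unipotent mod $\ell$. By (a), after an unramified extension of scalars and an integral change of basis, $\gamma$ is diagonal and $\fs$ is spanned by diagonal matrices together with
$$\begin{pmatrix}0&\ell^a\\0&0\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&0\\ \ell^b&0\end{pmatrix}$$
for some $a,b\ge0$. Condition $(\ast)$ says that $\bar\Gamma$ is absolutely irreducible. Hypothesis (b) excludes groups such as the normalizer of a Cartan subgroup, and with Jordan's theorem it shows that $\fs$ is also absolutely irreducible mod $\ell$. Hence $a=b=0$.

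In general there is an exponent $f(\alpha)$ for each root $\alpha$. Irreducibility provides a product of root vectors which travels from a weight $\mu$ to $\mu+\alpha$ and back, and has unit trace on the weight space of $\mu$. This forces $f(\alpha)+f(-\alpha)=0$ (Proposition \ref{key}). That identity gives both a semisimple model of the adjoint group over $\Z_\ell$ and enough unipotent elements to generate a subgroup of bounded index.

The proof in \cite{HL20} proceeds differently. It starts from the algebraic envelopes of the mod $\ell$ images and the equality of their semisimple ranks with those of the $\bG_\ell$, which are the main results of \cite{Hu15} and rest on Nori's theory \cite{No87} and class field theory. It then applies the classification of groups over local fields \cite{Ti79}, the Borel--de Siebenthal theorem and a lifting theorem of Vasiu. Envelopes are also the basis of the later work \cite{Hu23}. We use none of these results. Hypotheses (a) and (b) are verified directly from the compatibility of the $\rho_\ell$ and the bound on their tame inertia weights.

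Several of our ideas have earlier sources. The closest is Zywina's proof \cite{Zy19} of an effective form of Wintenberger's theorem. It uses one well chosen Frobenius element together with control of commutants over extensions of bounded degree, which correspond to (a) and (b). There the control comes from the Masser--W\"ustholz theorem, which is special to abelian varieties, and the group theory comes from Nori and Larsen--Pink. The use of a general Frobenius element for all $\ell$ at once is due to Serre \cite{Se81} (see also \cite{LP92,Wi02}), as is the combination of tame inertia with the Hermite--Minkowski theorem \cite{Se72,Se86}. Logarithms of residually unipotent elements were studied by Larsen \cite{La10}. Lemma \ref{index} combines Nori's one-parameter subgroups with Serre's method of lifting by $\ell$th powers \cite[Chapter IV]{Se98}. Concave functions on root systems come from Bruhat and Tits \cite[\S6.4]{BT72}. Finally, as in \cite{HL20}, the implication from hyperspeciality to $(\ast)$ rests on the irreducibility of small Weyl modules.

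Section 2 contains four elementary lemmas. Theorem \ref{group} is proved in Section 3 and Theorem \ref{main} in Section 4.

\medskip
\begin{center}\textbf{Conventions}\end{center}

We write $F$ for the maximal unramified extension of $\Q_\ell$, $O$ for its ring of integers, and $k=O/\ell O=\overline\F_\ell$. A bar on a matrix denotes reduction mod $\ell$, and a ring in subscript denotes extension of scalars. For $\Gamma\subset\bG(\Q_\ell)$, the groups $\bG^{\rss}$, $\bG^{\rsc}$, $\Gamma^{\rss}$, $\Gamma^{\rsc}$ are defined as in \S1.1, and $\bG^{\der}$, $\bG^{\ad}$ are the derived and adjoint groups.

Semisimple group schemes are smooth and affine with connected fibers. The \emph{hyperspecial} subgroups of $\bG^{\rsc}(\Q_\ell)$ are the groups $\cH(\Z_\ell)$, where $\cH$ is a semisimple $\Z_\ell$-model of $\bG^{\rsc}$; they are maximal compact \cite[\S3.8]{Ti79}. A connected reductive group over $\Q_\ell$ is \emph{unramified} if it is quasi-split and splits over $F$.

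\section{Group theoretic preliminaries}

\subsection{Logarithms}
An automorphism $u$ of a free $\Z_\ell$-module of finite rank is \emph{residually unipotent} if $\bar u$ is unipotent. This depends only on the eigenvalues of $u$.

\begin{lem}\label{log}
Let $\ell>2r$ and let $u\in\GL_r(\Z_\ell)$ be residually unipotent. Then the series $x=\log u=-\sum_{j\ge1}(1-u)^j/j$ converges in $M_r(\Z_\ell)$, and
\begin{enumerate}[(i)]
\item $\bar u^{\,t}=\exp(t\bar x):=\sum_{j<r}(t\bar x)^j/j!$ for all $t\in\Z$;
\item $u^{\ell^s}\equiv1+\ell^sx\pmod{\ell^{s+1}}$ for all $s\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
As $(1-u)^r\equiv0\pmod\ell$, the $j$th term has valuation at least $\lfloor j/r\rfloor-v_\ell(j)$. This tends to infinity. It is nonnegative for all $j$ and positive for $j\ge r$, because $j\ge\ell v_\ell(j)\ge2rv_\ell(j)$. So $\bar x$ is the logarithm of $\bar u$ truncated to degree less than $r$, which gives (i). In particular $u^\ell\equiv1\pmod\ell$. Since $\exp$ and $\log$ are inverse bijections between $\ell M_r(\Z_\ell)$ and $1+\ell M_r(\Z_\ell)$, we get $u^{\ell^s}=\exp(\ell^sx)$, and (ii) follows.
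\end{proof}

By (ii), $\log u=\lim_s\ell^{-s}(u^{\ell^s}-1)$. Hence if $u$ lies in an algebraic subgroup $\bG\subset\GL_{r,\Q_\ell}$, then $\log u\in\Lie\bG$ and $\log\Ad(u)=\ad(\log u)$.

\begin{lem}\label{index}
There is a constant $C_1(r)$ such that the following holds when $\ell$ is large in terms of $r$. Let $\cG\subset\GL_{r,\Z_\ell}$ be a closed semisimple subgroup scheme and $\Delta\subset\cG(\Z_\ell)$ a closed subgroup. If $\Lie\cG$ is spanned over $\Z_\ell$ by logarithms of residually unipotent elements of $\Delta$, then $[\cG(\Z_\ell):\Delta]\le C_1(r)$.
\end{lem}

\begin{proof}
By Nakayama's lemma, $\Lie\cG$ has a basis $x_j=\log u_j$ ($1\le j\le d$) with $u_j\in\Delta$ residually unipotent. Here $d\le r^2$. Let $\Pi_s$ be the kernel of $\cG(\Z_\ell)\to\cG(\Z/\ell^s)$. For $s\ge1$, the map $1+\ell^sx\mapsto\bar x$ embeds $\Pi_s/\Pi_{s+1}$ in $\Lie\cG_{\F_\ell}$, and it takes the $u_j^{\ell^s}$ to a basis by Lemma \ref{log}(ii). As $\Delta$ is closed, it contains $\Pi_1$. It remains to bound the index of the reduction $\bar\Delta$ in $\cG(\F_\ell)$.

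By Lemma \ref{log}(i), the polynomial map
$$(t_1,\ldots,t_d)\mapsto\exp(t_1\bar x_1)\cdots\exp(t_d\bar x_d),$$
of degree at most $D:=dr$, sends $\F_\ell^d$ into $\bar\Delta$. Its partial derivatives at $0$ are the linearly independent matrices $\bar x_j$. So $d$ of its entries define a map $\mathbb A^d\to\mathbb A^d$ whose Jacobian determinant is a nonzero polynomial of degree at most $dD$. This polynomial has at most $dD\ell^{d-1}\le\ell^d/2$ zeros in $\F_\ell^d$. Every other point is isolated in its fiber, and a fiber has at most $D^d$ isolated points by B\'ezout's theorem. Thus $|\bar\Delta|\ge\ell^d/(2D^d)$. A connected linear algebraic group of dimension $d$ over $\F_\ell$ has at most $(\ell+1)^d$ rational points \cite[Lemma 3.5]{No87}, so the index is at most $2(2D)^d$.
\end{proof}

\subsection{Jordan's theorem}
Jordan's theorem \cite{Jo78} gives a constant $C_2(r)$ such that every finite subgroup of $\GL_r$ in characteristic zero has an abelian subgroup of index at most $C_2(r)$. The same holds for finite subgroups of $\GL_r(k)$ of order prime to $\ell$, because their representations lift to characteristic zero \cite[\S15.5]{Se77}.

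For a finite group $G$, let $G^+$ be the normal subgroup generated by the elements of $\ell$-power order. The order of $G/G^+$ is prime to $\ell$.

\begin{lem}\label{jordan}
Let $U$ be a representation of a finite group $G$ over $k$, of dimension at most $n$. If $U$ is irreducible for every subgroup of index at most $nC_2(n^2)$, then it is irreducible for $G^+$.
\end{lem}

\begin{proof}
By Clifford's theorem $U$ is semisimple for $G^+$, so it is enough to show that $A:=\End_{G^+}(U)$ consists of scalars. The group $G/G^+$ acts on $A$ by conjugation. By Jordan's theorem, a subgroup $N\subset G$ of index at most $C_2(n^2)$ acts on $A$ through an abelian group of order prime to $\ell$. So $A$ is spanned by elements $x\ne0$ such that $gxg^{-1}=\chi(g)x$ for all $g\in N$, where $\chi$ is a character of $N$ depending on $x$. The kernel of such an $x$ is $N$-stable, so $x$ is invertible. Taking determinants gives $\chi^{\dim U}=1$. Then $\ker\chi$ has index at most $nC_2(n^2)$ in $G$ and commutes with $x$, so $x$ is a scalar by Schur's lemma.
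\end{proof}

\subsection{Concave functions}
Let $\Phi$ be a reduced root system and $\Phi_0:=\Phi\cup\{0\}$. A function $f\colon\Phi_0\to\Z\cup\{\infty\}$ is \emph{concave} if $f(\alpha+\beta)\le f(\alpha)+f(\beta)$ whenever $\alpha,\beta,\alpha+\beta\in\Phi_0$.

\begin{lem}\label{concave}
Let $f$ be concave. If $\beta\in\Phi_0$ is a sum of roots $\alpha_1+\cdots+\alpha_r$ with $r\ge1$, then $f(\beta)\le f(\alpha_1)+\cdots+f(\alpha_r)$.
\end{lem}

\begin{proof}
By induction on $r$, it suffices to find $j$ with $\beta-\alpha_j\in\Phi_0$. If $\beta=0$, any $j$ will do. Otherwise $(\beta,\alpha_j)>0$ for some $j$, and two roots with positive inner product are equal or differ by a root \cite[\S9.4]{Hum72}.
\end{proof}

\section{Maximality of compact subgroups}

We prove Theorem \ref{group} with $m:=nC_2(n^2)$. Throughout this section, $\Gamma$, $\bG$ and $\gamma$ satisfy its hypotheses and $\ell$ is large in terms of $n$.

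\subsection{Weight decompositions}
Let $\bG$ act on $M_n$ by conjugation.

\begin{lem}\label{weights}
The element $\gamma$ lies in a maximal torus $\bT\subset\bG$ which splits over $F$. If $V$ is $F^n$ or $M_n(F)$, the following assertions hold.
\begin{enumerate}[(i)]
\item Distinct weights of $\bT$ on $V$ take values at $\gamma$ which are distinct mod $\ell$.
\item Every $\gamma$-stable $O$-submodule of $V$ is the direct sum of its intersections with the weight spaces.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a maximal torus $\bT$, defined over $\Q_\ell$, containing the semisimple part $\gamma_s$ of $\gamma$. The eigenvalue ratios of $\gamma$ are the values at $\gamma_s$ of the $e(\bG)$ weights of $\bT$ on $M_n(\overline\Q_\ell)$. By \ref{group}(a), these values have distinct residues in $k$. The roots and $0$ are among the weights, so the connected centralizer of $\gamma_s$ in $\bG$ is $\bT$. It contains the unipotent part of $\gamma$, whence $\gamma=\gamma_s$.

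Two distinct weights on $\overline\Q_\ell^n$ differ by a nonzero weight on $M_n(\overline\Q_\ell)$, so their values at $\gamma$ also have distinct residues. The inertia group $\Gal(\overline\Q_\ell/F)$ permutes the weights on $\overline\Q_\ell^n$ without changing these residues, so it fixes each weight. Since the weights generate the character group, $\bT$ splits over $F$, and we have (i). By (i) and Lagrange interpolation, the projections of $V$ onto its weight spaces are polynomials over $O$ in the operator $\gamma$. This gives (ii).
\end{proof}

\subsection{The condition $(\ast)$}
By a \emph{constituent} we mean an irreducible $\bG_F$-submodule $W\subset F^n$. It is absolutely irreducible, as $\bG_F$ is split. Its reduction $\oW:=(W\cap O^n)\otimes_Ok$ is a $\bar\Gamma$-submodule of $k^n$. By Lemma \ref{weights}(ii), $\oW$ is the direct sum of the reductions $\oW_\mu$ of the weight spaces $W_\mu$.

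\begin{lem}\label{star}
Condition $(\ast)$ holds if and only if $\oW$ is irreducible for every constituent $W$.
\end{lem}

\begin{proof}
Write $F^n\cong\bigoplus_jW_j^{a_j}$ with pairwise non-isomorphic constituents $W_j$, and let $d_{jU}$ be the multiplicity of a simple $k[\bar\Gamma]$-module $U$ in $\oW_j$. By the Brauer--Nesbitt theorem, such multiplicities do not depend on the choice of a stable lattice. Extending scalars to $F$ and to $k$, we see that $(\ast)$ reads
$$\sum_ja_j^2=\sum_U\Bigl(\sum_ja_jd_{jU}\Bigr)^2.$$
This holds exactly when the $\oW_j$ are irreducible and pairwise non-isomorphic. The second requirement is automatic: by Lemma \ref{weights}(i), the eigenvalues of $\bar\gamma$ on $\oW_j$ determine the weights of $W_j$ with their multiplicities, and hence $W_j$ up to isomorphism.
\end{proof}

\subsection{The lattice of logarithms}
Let $\fs$ be the $\Z_\ell$-span of the logarithms of the residually unipotent elements $u\in\Gamma$. It is a $\Gamma$-stable submodule of $\Lie\bG\cap M_n(\Z_\ell)$. Applying Lemma \ref{log} to $\Ad(u)$ acting on $\fs$, we get $[\log u,\fs]\subset\fs$. So $\fs$ is a Lie algebra.

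Let $\Phi$ be the root system of $(\bG_F,\bT_F)$. Choose root vectors $E_\alpha$ belonging to a Chevalley basis of $\Lie\bG_F^{\der}$, and put $H_\alpha:=[E_\alpha,E_{-\alpha}]$. We use the following standard facts \cite[\S\S25.2, 27.1]{Hum72}. First, $[H_\alpha,E_\alpha]=2E_\alpha$. Second, if $\alpha+\beta$ is a root, then $[E_\alpha,E_\beta]$ is $\pm1$, $\pm2$ or $\pm3$ times $E_{\alpha+\beta}$. Third, every irreducible representation has a basis of weight vectors in which all the $E_\alpha$ have matrices with entries in $\Z$.

By Lemma \ref{weights}(ii),
$$\fs_O=\fs_0\oplus\bigoplus_{\alpha\in\Phi}OY_\alpha,\qquad Y_\alpha=\ell^{f(\alpha)}E_\alpha,$$
where $\fs_0\subset\Lie\bT_F$ and $f(\alpha)\in\Z\cup\{\infty\}$, with $\ell^\infty:=0$. Put $f(0):=0$. Since $\ell\ge5$, the function $f$ is concave. Indeed, if $\alpha$, $\beta$, $\alpha+\beta$ are roots, then $[Y_\alpha,Y_\beta]\in OY_{\alpha+\beta}$ gives $f(\alpha+\beta)\le f(\alpha)+f(\beta)$. Likewise $[[Y_\alpha,Y_{-\alpha}],Y_\alpha]\in OY_\alpha$ gives $0\le f(\alpha)+f(-\alpha)$.

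\begin{prop}\label{key}
If $(\ast)$ holds, then $f(\beta)+f(-\beta)=0$ for all $\beta\in\Phi$, and the $Y_\alpha$ are the root vectors of a Chevalley basis.
\end{prop}

\begin{proof}
Since $E_\beta$ is a nonzero matrix, some constituent $W$ has two weights of the form $\mu$ and $\mu+\beta$. By Lemma \ref{star} and \ref{group}(b), $\oW$ is irreducible for every subgroup of $\bar\Gamma$ of index at most $m$. By Lemma \ref{jordan}, it is irreducible for $\bar\Gamma^+$. This group is generated by unipotent elements, each of which is a polynomial in the reduction of an element of $\fs$ by Lemma \ref{log}(i). So $\oW$ is irreducible for $\fs$. By Burnside's theorem, the images of $\fs_0$ and of the $Y_\alpha$ generate the $k$-algebra $\End_k(\oW)$.

Now $\fs_0$ acts on each $\oW_\nu$ by scalars, and $Y_\alpha$ maps $\oW_\nu$ to $\oW_{\nu+\alpha}$. Therefore $\Hom_k(\oW_\mu,\oW_{\mu+\beta})$ and $\Hom_k(\oW_{\mu+\beta},\oW_\mu)$ are spanned, respectively, by the maps induced by monomials
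\begin{align*}
P&=Y_{\alpha_1}\cdots Y_{\alpha_r}&&\text{with }\alpha_1+\cdots+\alpha_r=\beta,\\
Q&=Y_{\alpha'_1}\cdots Y_{\alpha'_s}&&\text{with }\alpha'_1+\cdots+\alpha'_s=-\beta.
\end{align*}
The trace pairing between these two spaces is nonzero. So we can choose $P$ and $Q$ such that $\tr(QP\mid W_\mu)$ is a unit of $O$. On the other hand,
$$\tr(QP\mid W_\mu)=\ell^{\sum f(\alpha_j)+\sum f(\alpha'_j)}\,\tr(E_{\alpha'_1}\cdots E_{\alpha'_s}E_{\alpha_1}\cdots E_{\alpha_r}\mid W_\mu),$$
and the last trace is a rational integer. With Lemma \ref{concave}, this gives
$$0\ge\sum_jf(\alpha_j)+\sum_jf(\alpha'_j)\ge f(\beta)+f(-\beta)\ge0.$$

Thus $f$ is finite and odd. Concavity for $(\alpha,\beta)$ and for $(-\alpha,-\beta)$ now yields $f(\alpha+\beta)=f(\alpha)+f(\beta)$ whenever $\alpha+\beta\in\Phi_0$. So the $Y_\alpha$ satisfy the same relations as the $E_\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{group}}

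\begin{proof}
If $\bG$ is a torus, then $\bG^{\rsc}$ is trivial, $\bG$ is unramified by Lemma \ref{weights}, and $(\ast)$ holds by Lemma \ref{star}. So let $\Phi$ be nonempty. Let $z$ be the index of the coroot lattice in the coweight lattice, which is the degree of $\bG^{\rsc}\to\bG^{\ad}$. We have $z\le2^n<\ell$.

\medskip
\emph{Suppose that $(\ast)$ holds.} The Chevalley basis of Proposition \ref{key} determines a split semisimple $O$-model $\cC$ of $\bG_F^{\ad}$, with
$$\Lie\cC=\ft\oplus\bigoplus_{\alpha\in\Phi}OY_\alpha,$$
where $\ft$ consists of the elements of the Cartan subalgebra on which all roots take values in $O$. As for any adjoint semisimple group scheme, the adjoint representation of $\cC$ is a closed immersion \cite[3.3.8, 5.3.5]{Co14}.

Let $\fg$ be the image of $\fs$ in $\Lie\bG^{\ad}$. The image of $\fs_0$ lies in $\ft$, because $[\fs_0,Y_\alpha]\subset OY_\alpha$. It contains the elements $H_\alpha=[Y_\alpha,Y_{-\alpha}]$, and these span $\ft$ because $\ell\nmid z$. Hence $\fg_O=\Lie\cC$.

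Let $\cG$ be the schematic closure of $\bG^{\ad}$ in the $\Z_\ell$-group scheme $\GL_{\fg}$. Schematic closure commutes with flat base change, so $\cG_O=\cC$. As $O$ is faithfully flat over $\Z_\ell$, the group scheme $\cG$ is semisimple, with Lie algebra $\ad\fg$. The generic fiber of a semisimple $\Z_\ell$-group scheme is quasi-split \cite[5.2.14]{Co14}. So $\bG$ is quasi-split, and it is unramified by Lemma \ref{weights}.

The image $\Delta$ of $\Gamma$ in $\bG^{\ad}(\Q_\ell)$ preserves $\fg$, so it is a closed subgroup of $\cG(\Z_\ell)$. By the definition of $\fs$, the elements $\log\Ad(u)=\ad(\log u)$, for residually unipotent $u\in\Gamma$, span $\Lie\cG$. Lemma \ref{index} therefore bounds $[\cG(\Z_\ell):\Delta]$ in terms of $n$.

Let $\cG^{\rsc}\to\cG$ be the simply connected cover. This morphism is finite, so the hyperspecial subgroup $\Omega:=\cG^{\rsc}(\Z_\ell)$ is the full preimage of $\cG(\Z_\ell)$ in $\bG^{\rsc}(\Q_\ell)$. The isogeny $\bG^{\rss}\to\bG^{\ad}$ has degree at most $z$ and maps $\Gamma^{\rss}$ onto $\Delta$. Thus $\Gamma^{\rsc}$ is a closed subgroup of $\Omega$, and
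$$[\Omega:\Gamma^{\rsc}]\le z\,[\cG(\Z_\ell):\Delta]<\ell.$$
Every pro-$\ell$ subgroup of $\Omega$ must then act trivially on $\Omega/\Gamma^{\rsc}$. These subgroups generate $\Omega$: the surjection $\Omega\to\cG^{\rsc}(\F_\ell)$ has pro-$\ell$ kernel, and the group of rational points of a simply connected semisimple group over a finite field is generated by its unipotent elements \cite[Theorem 12.4]{St68}. Hence $\Gamma^{\rsc}=\Omega$.

\medskip
\emph{Conversely, suppose that $\Gamma^{\rsc}=\cH(\Z_\ell)$} for a semisimple model $\cH$ of $\bG^{\rsc}$. Let $W$ be a constituent. It is an irreducible representation of $\cH_F$ through $\bG^{\rsc}\to\bG^{\der}$. The image in $\bG(\Q_\ell)$ of any $h\in\Gamma^{\rsc}$ is the product of a central element and some $g\in\Gamma$. So $h$ acts on $W$ as $cg$ for a scalar $c$, and $c\in O^\times$ because $\det(h\mid W)=1$. Therefore $\Gamma^{\rsc}$ preserves $W\cap O^n$ and every $\Gamma$-stable subspace of $\oW$. By Lemma \ref{star}, it suffices to show that $\oW$ is irreducible for $\Gamma^{\rsc}$.

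Since $O$ is strictly henselian, $\cH_O$ is split, and $W$ is the generic fiber of a Weyl module $V(\lambda)$ over $O$. The representation theory of $\mathfrak{sl}_2$ gives $\langle\lambda,\alpha^\vee\rangle<n$ for every root $\alpha$. Let $\delta$ be half the sum of the positive roots. As $\ell$ is large in terms of $n$, we have $\langle\lambda+\delta,\alpha^\vee\rangle\le\ell$ for all positive roots $\alpha$. Under this inequality $V(\lambda)_k$ is an irreducible $\cH_k$-module \cite[II.5.6]{Ja03}. By Steinberg's restriction theorem \cite[Theorem 13.3]{St68}, an irreducible module of the simply connected group $\cH_k$ whose highest weight satisfies $\langle\lambda,\alpha^\vee\rangle<\ell$ for all simple $\alpha$ remains irreducible for $\cH(\F_\ell)$. Since $\Gamma^{\rsc}$ maps onto $\cH(\F_\ell)$, it is irreducible on $V(\lambda)_k$, and hence on $\oW$ by the Brauer--Nesbitt theorem.
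\end{proof}

\section{Maximality of Galois actions}

\subsection{Frobenius and inertia elements}\label{arith}
We return to the setting of Theorem \ref{main}, and may assume $n\ge1$. Semisimplifying $\rho_\ell$ replaces $\bG_\ell$ by $\bG_\ell^{\red}$ and changes neither $\Gamma_\ell^{\rsc}$ nor $(\ast)$. We therefore assume that $\rho_\ell$ is semisimple and, choosing a stable lattice, that it takes values in $\GL_n(\Z_\ell)$. Let $\bar\rho_\ell$ be its reduction and $\bar\Gamma_\ell$ the image of $\bar\rho_\ell$.

Fix a finite set $S$ of places of $K$, containing the infinite places and those ramified over $\Q$, outside which $X$ has good reduction. We need two facts from geometry.

\begin{enumerate}[(I)]
\item (Deligne \cite[Corollaire 3.3.9]{De80}, with smooth and proper base change.) If $v\notin S$ and $v\nmid\ell$, then $\rho_\ell$ is unramified at $v$, and the characteristic polynomial of a Frobenius element at $v$ has rational coefficients independent of $\ell$.
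\item (Caruso \cite[Th\'eor\`eme 1.2]{Ca08}.) Let $v\notin S$ divide $\ell$, let $I_v$ be an inertia group at $v$, and let $\theta_h\colon I_v\twoheadrightarrow\F_{\ell^h}^\times$ be the fundamental character of level $h$. Every composition factor of the $I_v$-module $H^i(X_{\overline K},\F_\ell)\otimes k$ is of the form $\theta_h^{-a}$ for some $h$, where $a=\sum_{j<h}a_j\ell^j$ with $0\le a_j\le i$.
\end{enumerate}

Assertion (II) applies to $\bar\rho_\ell$ as well. Indeed, $\bar\rho_\ell$ has the same composition factors as the reduction of $H^i(X_{\overline K},\Z_\ell)/\text{torsion}$, which is a subquotient of $H^i(X_{\overline K},\F_\ell)$.

For $M\in\N$, call $g\in\GL_n(\F_\ell)$ \emph{$M$-neat} if distinct eigenvalues of $g$ have distinct $M$th powers. If moreover $\ell\nmid M$, then $g$ and $g^M$ have Jordan blocks of the same sizes at corresponding eigenvalues. Their minimal polynomials then have the same degree, so
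\begin{equation}\label{neat}
g\in\F_\ell[g^M].
\end{equation}

\begin{lem}\label{inertia}
Let $\ell>iM+1$ and let $v\notin S$ divide $\ell$. If $\sigma\in I_v$ lifts a topological generator of the tame inertia group, then $\bar\rho_\ell(\sigma)$ is $M$-neat.
\end{lem}

\begin{proof}
Replacing $h$ by a multiple in (II) only repeats the digits $a_j$, so one level $h$ serves for all composition factors. The element $\zeta:=\theta_h(\sigma)$ has order $\ell^h-1$. The eigenvalues of $\bar\rho_\ell(\sigma)$ have the form $\zeta^{-a}$ with
$$0\le Ma\le Mi\,\frac{\ell^h-1}{\ell-1}<\ell^h-1,$$
so $\zeta^{-Ma}$ determines $a$.
\end{proof}

\begin{lem}\label{frobenius}
Let $M\in\N$ and let $L/K$ be a finite Galois extension. Every $\tau\in\Gal(L/K)$ has a lift $\sigma\in\Gal_K$ such that, for all sufficiently large $\ell$, the element $\bar\rho_\ell(\sigma)$ is $M$-neat and $e(\bar\rho_\ell(\sigma))=e(\bG_\ell)$.
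\end{lem}

\begin{proof}
Choose a prime $p$ for which $e(\bG_p)\le n^2$ is as large as possible. The condition $e(g^M)=e(\bG_p)$ says that conjugation by $g^M$ on $M_n$ has at least $e(\bG_p)$ distinct eigenvalues. It therefore defines a Zariski open subset of $\bG_p$, which contains a general element of a maximal torus and so is nonempty.

Since $\bG_p$ is connected, $\rho_p(\Gal_L)$ and each of its cosets in $\Gamma_p$ are Zariski dense in $\bG_p$. So the lifts $\sigma$ of $\tau$ with $e(\rho_p(\sigma)^M)=e(\bG_p)$ form a nonempty open subset of $\Gal_K$. By the Chebotarev density theorem, it contains a Frobenius element $\sigma$ at a place $v\notin S$ with $v\nmid p$.

By (I), the eigenvalue ratios of $\rho_\ell(\sigma)^M$ are the same $e(\bG_p)$ algebraic numbers for all $\ell$ prime to $v$. For large $\ell$ they remain distinct modulo every prime above $\ell$. Then
$$e(\bG_p)=e(\bar\rho_\ell(\sigma)^M)\le e(\bar\rho_\ell(\sigma))\le e(\bG_\ell)\le e(\bG_p),$$
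and equality holds throughout. In particular, the $M$th power map is injective on the eigenvalue ratios of $\bar\rho_\ell(\sigma)$. Since $1$ is such a ratio, $\bar\rho_\ell(\sigma)$ is $M$-neat.
\end{proof}

\subsection{Subgroups of bounded index}

\begin{prop}\label{span}
Let $m\in\N$. For all sufficiently large $\ell$, every subgroup of $\bar\Gamma_\ell$ of index at most $m$ has the same linear span in $M_n(\F_\ell)$ as $\bar\Gamma_\ell$.
\end{prop}

\begin{proof}
Put $M:=m!$. Let $L$ be the compositum of the Galois extensions of $K$ of degree at most $M$ which are unramified outside $S$. By the Hermite--Minkowski theorem, $L/K$ is finite. Take $\ell>\max(M,iM+1)$, prime to the places in $S$, and large enough for Lemma \ref{frobenius} to apply to every $\tau\in\Gal(L/K)$.

A subgroup of index at most $m$ contains a normal subgroup $N$ of $\bar\Gamma_\ell$ of index dividing $M$. Let $A\subset M_n(\F_\ell)$ be the algebra spanned by $N$, and put $N':=\bar\Gamma_\ell\cap A$. This is a normal subgroup of $\bar\Gamma_\ell$ containing $N$, and by \eqref{neat} it contains every $M$-neat element of $\bar\Gamma_\ell$. We must show that $N'=\bar\Gamma_\ell$.

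Let $K'/K$ be the Galois extension cut out by $\Gal_K\to\bar\Gamma_\ell/N'$. Its degree divides $M$, and by (I) it is unramified at every $v\notin S$ prime to $\ell$. At a place $v\mid\ell$ it is tamely ramified, as $\ell>M$. The image of $I_v$ in $\Gal(K'/K)$ is thus generated by the element of Lemma \ref{inertia}, and so is trivial. Hence $K'\subset L$. By Lemma \ref{frobenius}, every element of $\Gal(L/K)$ has a lift whose image in $\bar\Gamma_\ell$ is $M$-neat, and which therefore acts trivially on $K'$. So $K'=K$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
After the reduction in \S\ref{arith}, $\Gamma_\ell$ is a closed subgroup of $\GL_n(\Z_\ell)$ whose Zariski closure is the connected reductive group $\bG_\ell^{\red}$. Let $m$ be as in Theorem \ref{group}. For all sufficiently large $\ell$, hypothesis \ref{group}(a) holds by Lemma \ref{frobenius} with $L=K$ and $M=1$, and hypothesis \ref{group}(b) holds by Proposition \ref{span}. Theorem \ref{group} gives (i)$\Rightarrow$(iii)$\Rightarrow$(ii), and (ii) contains (i).
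\end{proof}

\begin{thebibliography}{Hum72}

\bibitem[BT72]{BT72}
Bruhat, Fran\c cois; Tits, Jacques:
Groupes r\'eductifs sur un corps local I,
\textit{Publ. Math. IH\'ES} \textbf{41} (1972), 5--251.

\bibitem[Ca08]{Ca08}
Caruso, Xavier:
Conjecture de l'inertie mod\'er\'ee de Serre,
\textit{Invent. Math.} \textbf{171} (2008), 629--699; arXiv:math/0509685.

\bibitem[Co14]{Co14}
Conrad, Brian:
Reductive group schemes, in \textit{Autour des sch\'emas en groupes I},
Panor. Synth\`eses 42/43, Soc. Math. France, 2014, 93--444.

\bibitem[De80]{De80}
Deligne, Pierre:
La conjecture de Weil II,
\textit{Publ. Math. IH\'ES} \textbf{52} (1980), 137--252.

\bibitem[Hu15]{Hu15}
Hui, Chun Yin:
$\ell$-independence for compatible systems of (mod $\ell$) representations,
\textit{Compositio Math.} \textbf{151} (2015), 1215--1241.

\bibitem[Hu23]{Hu23}
Hui, Chun Yin:
Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations,
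\textit{J. London Math. Soc.} \textbf{108} (2023); arXiv:2208.04002.

\bibitem[HL16]{HL16}
Hui, Chun Yin; Larsen, Michael:
Type A images of Galois representations and maximality,
\textit{Math. Z.} \textbf{284} (2016), 989--1003.

\bibitem[HL20]{HL20}
Hui, Chun Yin; Larsen, Michael:
Maximality of Galois actions for abelian and hyper-K\"ahler varieties,
\textit{Duke Math. J.} \textbf{169} (2020), 1163--1207; arXiv:1707.07366.

\bibitem[Hum72]{Hum72}
Humphreys, James E.:
\textit{Introduction to Lie algebras and representation theory},
Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem[Ja03]{Ja03}
Jantzen, Jens Carsten:
\textit{Representations of algebraic groups}, 2nd ed.,
Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem[Jo78]{Jo78}
Jordan, Camille:
M\'emoire sur les \'equations diff\'erentielles lin\'eaires \`a int\'egrale alg\'ebrique,
\textit{J. reine angew. Math.} \textbf{84} (1878), 89--215.

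\bibitem[La95]{La95}
Larsen, Michael:
Maximality of Galois actions for compatible systems,
\textit{Duke Math. J.} \textbf{80} (1995), 601--630.

\bibitem[La10]{La10}
Larsen, Michael:
Exponential generation and largeness for compact $p$-adic Lie groups,
\textit{Algebra Number Theory} \textbf{4} (2010), 1029--1038.

\bibitem[LP92]{LP92}
Larsen, Michael; Pink, Richard:
On $\ell$-independence of algebraic monodromy groups in compatible systems of representations,
\textit{Invent. Math.} \textbf{107} (1992), 603--636.

\bibitem[No87]{No87}
Nori, Madhav V.:
On subgroups of $\GL_n(\F_p)$,
\textit{Invent. Math.} \textbf{88} (1987), 257--275.

\bibitem[Se72]{Se72}
Serre, Jean-Pierre:
Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques,
\textit{Invent. Math.} \textbf{15} (1972), 259--331.

\bibitem[Se77]{Se77}
Serre, Jean-Pierre:
\textit{Linear representations of finite groups},
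Graduate Texts in Mathematics 42, Springer, 1977.

\bibitem[Se81]{Se81}
Serre, Jean-Pierre:
Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981, \textit{\OE uvres} IV, no.~133.

\bibitem[Se86]{Se86}
Serre, Jean-Pierre:
Lettre \`a Marie-France Vign\'eras du 10/2/1986, \textit{\OE uvres} IV, no.~137.

\bibitem[Se98]{Se98}
Serre, Jean-Pierre:
\textit{Abelian $\ell$-adic representations and elliptic curves},
Research Notes in Mathematics 7, A K Peters, 1998.

\bibitem[St68]{St68}
Steinberg, Robert:
\textit{Endomorphisms of linear algebraic groups},
Mem. Amer. Math. Soc. 80, 1968.

\bibitem[Ti79]{Ti79}
Tits, Jacques:
Reductive groups over local fields,
\textit{Proc. Sympos. Pure Math.} \textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem[Wi02]{Wi02}
Wintenberger, Jean-Pierre:
D\'emonstration d'une conjecture de Lang dans des cas particuliers,
\textit{J. reine angew. Math.} \textbf{553} (2002), 1--16.

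\bibitem[Zy19]{Zy19}
Zywina, David:
An effective open image theorem for abelian varieties, arXiv:1910.14171.

\end{thebibliography}
\end{document}
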